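\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:main} (restated)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ur}{\mathsf{UR}^{\subset}}
\newcommand{\urdec}{\mathsf{UR}^{\subset}_{\mathsf{dec}}}
\newcommand{\con}{\textsf{connectivity}}

\title{A Short Proof of the Tight Distributed Sketching\\ Lower Bound for Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit \con{} in the distributed sketching model. Every vertex of an $n$-vertex graph sends one message, computed from its neighbor list and shared randomness, to a referee, who has to tell whether the graph is connected. Yu~\cite{Yu21} showed that error probability $1/4$ requires messages of expected average length $\Omega(\log^3 n)$, which matches the AGM sketch~\cite{AGM12}.

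We give a short, self-contained proof of this theorem. The main obstacle is that a decision protocol outputs only one bit, and so seems to be of no use for reconstructing a player's input. We observe that the large Fourier coefficients of the output function name pieces of that input, and that by Parseval's identity there are few such coefficients. A direct encoding argument then applies.
\end{abstract}

\section{Introduction}

A distributed sketching scheme has one player for each vertex of a graph $G$ on the vertex set $[n]$. A player knows its own label and the labels of its neighbors, and sends a single binary string, its \emph{sketch}, to a referee. The referee sees only the sketches. All parties share a random string, which we take to include any private coins. In \con{}, the referee has to say whether $G$ is connected.

Ahn, Guha and McGregor~\cite{AGM12} solved this problem with sketches of $O(\log^3 n)$ bits, and their referee even finds a spanning forest. Nelson and Yu~\cite{NY19} showed that this length is necessary for finding a spanning forest. Yu~\cite{Yu21} then showed that it is necessary already for the yes/no question.

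\newcommand{\mainstatement}{Suppose that a randomized distributed sketching scheme decides \con{} correctly with probability at least $3/4$ on every $n$-vertex graph. Then, on some $n$-vertex graph, the average length of the $n$ sketches is $\Omega(\log^3 n)$ in expectation.}
\begin{theorem}[\cite{Yu21}]\label{thm:main}
\mainstatement
\end{theorem}

To our knowledge, Yu's is the only earlier proof of Theorem~\ref{thm:main}. We give a simpler one. It keeps Yu's plan, which is to prove a lower bound for a two-player decision problem and embed many copies of that problem in a graph. The main change is in the two-player bound, where a few lines of Fourier analysis replace Yu's main technical lemma and the process on families of inputs built around it. We use no earlier lower bound. The only outside facts needed are Parseval's identity and textbook properties of entropy.

\subsection{Related work}

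\paragraph{Distributed computing.}
The model goes back to Becker et al.~\cite{BMN11}, and it amounts to one round of the broadcast congested clique. See~\cite{JN17,PP19} for \con{} with more rounds. Robinson and Tan~\cite{RT26} recently proved a bound of $\Omega(\min\{n,\log(1/\delta)\}^{1/3})$ on the worst-case sketch length for error $\delta\le n^{-\log^8 n}$. Their result does not cover constant error. Holm and Lolck~\cite{HL26} gave deterministic sketches of $n/3+O(\log n)$ bits, as well as a reduction from computing connected components to \con{}.

\paragraph{Dynamic streams.}
The AGM sketch is linear, so it also maintains a spanning forest under edge insertions and deletions in $O(n\log^3 n)$ bits. This is optimal for spanning forest~\cite{NY19}. We make no claim about the streaming model.

\subsection{AGM sketch}

The upper bound indicates what a hard instance has to contain. In the AGM sketch, a vertex subsamples its edges at $O(\log n)$ geometrically decreasing rates, and sends an $O(\log n)$-bit linear hash of each sample. From these hashes the referee can find, with constant probability, an edge leaving a given set of vertices. The whole construction is repeated $O(\log n)$ times, so that all components can be grown to completion. In our proof, the three factors reappear as the number of scales for the size of a cut, the number of bits saved per recovered neighbor, and the number of neighbors recovered per scale.

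\subsection{Organization}
Section~\ref{sec:overview} explains the ideas and their origins. Section~\ref{sec:ur} proves the two-player lower bound, and Section~\ref{sec:graph} derives Theorem~\ref{thm:main} from it. These two sections contain the complete proof. Logarithms are to base $2$.

\section{Overview}\label{sec:overview}

In the \emph{universal relation} problem $\ur$, Alice has a set $S$, Bob has a proper subset $T$ of it, and after one message from Alice he must name an element of $S\setminus T$. Yu~\cite{Yu21} introduced a decision version, which we phrase with signs.

\begin{definition}[$\urdec$]
Alice has a subset $S$ of a universe $\cU$. Bob has a set $T\subseteq S$ and a coloring $c:\cU\to\{\pm1\}$. There is a sign $b$ such that $c(u)=b$ for all $u\in S\setminus T$. Alice sends one message, and Bob must output $b$.
\end{definition}

Our input distribution allows $T=S$, but only with negligible probability.

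\subsection{Universal relation lower bound}

Kapralov et al.~\cite{KNP17} bound $\ur$ by compressing $S$. The decoder runs Bob to learn an element of $S$, adds it to $T$, and repeats. These queries depend on earlier answers, so Bob's error guarantee does not apply to them directly. To mask the dependence, a $\Theta(1/\log(1/\delta))$ fraction of the remaining elements is moved into $T$ after each query, where $\delta$ is the error probability.

We use the same masking, but implement it by giving each element an exponentially distributed lifetime. Memorylessness then shows that, with probability $\delta^{O(1)}$, all recovered elements would have expired anyway. In that case the adaptive query coincides with an honest random query. This coupling takes the place of the calculations in \cite[Lemma 5]{KNP17} and~\cite{Yu21}.

\subsection{Lower bound for the decision version}

For $\urdec$, the decoder cannot run Bob on a valid coloring without being told a great deal about $S$. Yu therefore studies the family of all sets that produce a given message. A variance computation shows that many pairs in the family intersect, and the family is repeatedly restricted to sets with a common part.

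We follow Alice's actual set instead. Given the message and $T$, Bob's output is a function $g$ of the coloring, and the decoder knows this entire function. Bob's correlation with $b$ is exactly
\[
\sum_{I\subseteq S\setminus T,\ |I|\text{ odd}}\hat g(I).
\]
So if Bob does well, some nonempty $I\subseteq S\setminus T$ has a large coefficient. Few sets have large coefficients, and thus $I$ can be described far more cheaply than by listing its elements. This use of Parseval's identity is the list-size bound familiar from the Goldreich--Levin theorem~\cite{GL89}.

\subsection{Overview of the reduction}

The graph is a version of the one in~\cite{NY19,Yu21}, and a similar block appears in~\cite{RT26}. A \emph{center} vertex plays Alice. Its neighbors in $T$ are private to it, while its other neighbors are shared with many other centers. As in~\cite{NY19}, the shared vertices are too few to say much about a typical center. As in~\cite{Yu21}, each block comes in two mirrored halves, and the blocks form a ring that is connected exactly when the product of their signs is $-1$. This forces a polynomially small error within a block.

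We shorten two steps of the analysis. The sketches of the shared vertices are removed by subadditivity of entropy, with no need to compare posterior distributions. Average sketch length is handled by relabeling the vertices at random, in place of a mixture of three hard distributions. Random relabeling is a standard symmetrization, used for universal relation in~\cite{JST11}.

\section{Lower Bound for $\urdec$}\label{sec:ur}

Let $k\ge2$ be an integer, and put
\[
m=8^k,\qquad \cU=[m]\times[m^4].
\]
Protocols may use public coins, and Bob may also use private coins. Alice's messages belong to a prefix-free set. We treat only polynomially small error, which is all that Theorem~\ref{thm:main} needs; Yu's bound for $\urdec$ covers a wider range.

\begin{lemma}\label{lem:ur}
If a protocol for $\urdec$ errs with probability at most $m^{-2}$ on the distribution $\cD$ below, then its expected message length on $\cD$ is at least $k^3$.
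\end{lemma}

\paragraph{Hard distribution $\cD$.}
Choose $x\in[m^4]^m$ uniformly. For $W\subseteq[m]$, write $S_W=\{(i,x_i):i\in W\}$. Alice's set is $S=S_{[m]}$.

Give the indices $i\in[m]$ independent \emph{lifetimes} $\tau_i$ with $\Pr[\tau_i>t]=e^{-t/k}$ for $t\geq 0$, and let
\[
A_r=\{i:\tau_i>r\}.
\]
Choose $r\in\{0,\dots,k^2-1\}$ uniformly, and set $W=A_r$ and $T=S\setminus S_W$. Finally, choose a uniform sign $b$, and a uniform coloring $c$ subject to $c=b$ on $S_W$. Note that
\begin{equation}\label{eq:empty}
\Pr[T=S]\le(1-e^{-k})^m\le \exp(-2^k).
\end{equation}

\paragraph{Heavy sets.}
For $g:\{\pm1\}^{\cU}\to[-1,1]$ and $I\subseteq\cU$, let $\hat g(I)=\E[g(c)\prod_{u\in I}c(u)]$, where $c$ is uniform over all colorings. Call $I$ \emph{heavy} for $g$ if $I\neq\emptyset$ and $|\hat g(I)|\ge(4m)^{-|I|}$.

\begin{lemma}\label{lem:heavy}
Let $g:\{\pm1\}^{\cU}\to[-1,1]$.
\begin{enumerate}
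\item[(a)] At most $(4m)^{2t}$ sets of size $t$ are heavy for $g$.
\item[(b)] Let $X\subseteq\cU$ have size at most $m$. Let $b$ be a uniform sign, and let $c$ be uniform subject to $c=b$ on $X$. If $\E[b\,g(c)]\ge1/2$, then some subset of $X$ is heavy for $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Parseval's identity, $\sum_I\hat g(I)^2=\E[g^2]\le1$. For (b), given $b$, the density of $c$ with respect to the uniform distribution is $\prod_{u\in X}(1+b\,c(u))$. Expanding this product gives
\[
\E[b\,g(c)]=\E_b\sum_{I\subseteq X}b^{|I|+1}\hat g(I)=\sum_{I\subseteq X,\ |I|\text{ odd}}\hat g(I).
\]
If no subset of $X$ is heavy, this is at most $\sum_{t\ge1}m^t(4m)^{-t}=1/3$.
\end{proof}

\paragraph{Random process $\cA$.}
Take a protocol with error at most $m^{-2}$. Fix its public coins and $x$, and hence Alice's message $M$. For $W\subseteq[m]$, let $g_W(c)$ be Bob's expected output when he receives $M$ and his input is $(S\setminus S_W,c)$. The function $g_W$ is determined by the public coins, $M$ and $S\setminus S_W$.

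Call $W$ \emph{bad} if Bob errs with probability more than $1/4$ when $T=S\setminus S_W$ and $b,c$ are drawn as in $\cD$. If $W$ is not bad, then $\E[b\,g_W(c)]\ge1/2$. By Lemma~\ref{lem:heavy}(b), there is then a nonempty $J\subseteq W$ such that $S_J$ is heavy for $g_W$. Let $J(W)$ be the lexicographically first such $J$.

The process $\cA$ draws the lifetimes $\tau$ and collects a set $D$ of indices. The size of $D$ serves as its clock.
\begin{center}
\fbox{\begin{minipage}{0.6\textwidth}
Start with $D=\emptyset$. While $|D|<k^2$:\\
\hspace*{1.5em}1. let $W=A_{|D|}\setminus D$;\\
\hspace*{1.5em}2. if $W$ is bad, \emph{fail} and stop;\\
\hspace*{1.5em}3. add $J(W)$ to $D$.
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:fail}
Over random public coins, $x$ and $\tau$, the process $\cA$ fails with probability at most $1/2$.
\end{lemma}

We postpone the proof to Section~\ref{sec:fail}, and first use the process to compress $x$.

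\begin{proof}[Proof of Lemma~\ref{lem:ur}]
We encode $x$ for a decoder who knows the public coins and $\tau$. The encoding begins with $M$ and one bit that says whether $\cA$ fails. If it fails, we write out all coordinates of $x$, at $12k$ bits each. Otherwise, for each iteration of $\cA$ in turn, we write:
\begin{enumerate}
\item[(i)] the coordinates $x_i$ with $i\notin W$ that the decoder does not yet know, at $12k$ bits each;
\item[(ii)] the number $t=|J(W)|$ in unary, using $t$ bits, and then the position of $S_{J(W)}$ among the heavy sets of size $t$ for $g_W$, using $2t\log(4m)$ bits (Lemma~\ref{lem:heavy}(a)).
\end{enumerate}
At the end we write out the coordinates that are still unknown.

The decoder can follow the process. It computes $W$ from $D$ and $\tau$. After (i) it knows $S\setminus S_W$, and hence $g_W$. From (ii) it learns $J(W)$ together with the coordinates $x_i$ for $i\in J(W)$, and it updates $D$. It recovers $x$ and knows where the encoding ends. So for fixed coins and $\tau$ this is a prefix-free code for the uniform string $x$, and its expected length is at least $12km$.

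The sets $W$ shrink, and each $J(W)$ is excluded from the later ones, so every coordinate is sent exactly once. When $\cA$ does not fail, at least $k^2$ coordinates are sent in step (ii). Each of them costs $1+2\log(4m)=6k+5$ bits instead of $12k$, a saving of at least $3k$. By Lemma~\ref{lem:fail},
\[
12km\le \E|M|+1+12km-\tfrac12\cdot k^2\cdot3k .
\]
Hence $\E|M|\ge\frac32k^3-1\ge k^3$.
\end{proof}

\subsection{Failure probability of $\cA$}\label{sec:fail}

\begin{proof}[Proof of Lemma~\ref{lem:fail}]
Fix the public coins, $x$, and $r<k^2$. We claim that, over the choice of $\tau$,
\begin{equation}\label{eq:couple}
\Pr[\cA\text{ fails with }|D|=r]\le m\cdot\Pr[A_r\text{ is bad}].
\end{equation}

The \emph{history} of a run is its sequence of sets $W$, which also determines how $D$ grows. Condition on a history that ends in failure with $|D|=r$. This event is an intersection of conditions on the individual lifetimes, so the lifetimes remain independent. Suppose that $i$ joined $D$ in an iteration that began at clock value $r_i$. Then the condition on $\tau_i$ is exactly $\tau_i>r_i$, because later iterations exclude $i$ whatever its lifetime is. Also, the $a$-th index to join $D$ has $r_i\le a-1$. By memorylessness,
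\[
\Pr[D\cap A_r=\emptyset\mid\text{history}]=\prod_{i\in D}\bigl(1-e^{-(r-r_i)/k}\bigr)\ge\prod_{s\ge1}\bigl(1-e^{-s/k}\bigr)\ge e^{-2k}\ge\frac1m .
\]
The bound on the infinite product holds because
\[
-\sum_{s\ge1}\ln\bigl(1-e^{-s/k}\bigr)=\sum_{s,t\ge1}\frac{e^{-st/k}}{t}=\sum_{t\ge1}\frac1{t(e^{t/k}-1)}\le\sum_{t\ge1}\frac k{t^2}\le2k .
\]
If $D\cap A_r=\emptyset$, then $A_r$ equals the last set $W=A_r\setminus D$, which is bad. Summing over the histories that fail with $|D|=r$ proves \eqref{eq:couple}.

Now let the coins and $x$ be random. For uniform $r$, Markov's inequality shows that $A_r$ is bad with probability at most $4m^{-2}$. Summing \eqref{eq:couple} over $r$ bounds the failure probability by $m\cdot k^2\cdot4m^{-2}=4k^2/8^k\le1/2$.
\end{proof}

\section{Sketch Size Lower Bound}\label{sec:graph}

\begin{restated}
\mainstatement
\end{restated}

Let $n$ be large, and let $k$ be the largest integer for which $m=8^k$ satisfies $m^{19}\le n$. Then $k=\Theta(\log n)$. Put $N=m^8$ and $K=m^5$.

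\paragraph{Hard distribution for one block.}
For each sign $s\in\{\pm1\}$ and each $j\in\{0,\dots,N\}$, a block has a star with \emph{hub} $h_j^s$ and \emph{leaves} $w^s_{j,u}$, one for each $u\in\cU$. Leaves with $j=0$ are \emph{shared}, and the others are \emph{private}.

For each $j\in[N]$, draw an independent instance $(S_j,T_j,c_j,b_j)$ from $\cD$. For each sign $s$, add a \emph{center} $v_j^s$ adjacent to
\[
h_j^s,\qquad w^s_{j,u}\ \ (u\in T_j),\qquad w^{s b_j}_{0,u}\ \ (u\in S_j\setminus T_j).
\]
See Figure~\ref{fig:block}. Each block has its own fixed range of labels. Hubs and centers have fixed labels, and the leaves receive the remaining labels through a uniformly random bijection $\sigma$. Finally, choose a uniform index $j^*\in[N]$. The \emph{sign of the block} is $\beta=b_{j^*}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[box/.style={draw,rounded corners,inner sep=4pt}]
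\foreach \s/\y/\z in {+/1.8/p, -/0/m}{
  \node (h\z) at (0,\y) {$h_j^{\s}$};
  \node[box] (w\z) at (2.1,\y) {$w^{\s}_{j,\bullet}$};
  \node (v\z) at (4.5,\y) {$v_j^{\s}$};
  \node[box] (x\z) at (8,\y) {$w^{\s}_{0,\bullet}$};
  \node (g\z) at (10,\y) {$h_0^{\s}$};
  \draw (h\z)--(w\z);
  \draw (w\z)--node[below]{\scriptsize $T_j$}(v\z);
  \draw (x\z)--(g\z);
  \draw (h\z) to[bend left=30] (v\z);
}
\draw (vp)--(xm);
\draw (vm)--(xp);
\node at (6.2,1.6) {\scriptsize $S_j\setminus T_j$};
\end{tikzpicture}
\caption{The part of a block that belongs to one index $j$, drawn for $b_j=-1$. Boxes are sets of leaves. The two stars on the right are common to all $j$.}\label{fig:block}
\end{figure}

\paragraph{Hard distribution for the graph.}
Take $K$ independent blocks, with signs $\beta_1,\dots,\beta_K$. For each $i$ and $s$, join $h^s_{j^*}$ of block $i$ to $h_0^s$ of block $i+1$, with block indices taken modulo $K$. This uses at most $4m^{18}\le n$ vertices. Attach each remaining vertex by a single edge to $h_0^{+}$ of block $1$, and call the resulting graph $G$.

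By \eqref{eq:empty} and a union bound, with probability $1-o(1)$ all $KN=2^{39k}$ instances have $T_j\ne S_j$. In that case each block has exactly two components, and $h_j^s$ lies in the component of $h_0^{sb_j}$ for $j\in[N]$. So the component of $h_0^s$ in block $i$ is joined to that of $h_0^{s\beta_i}$ in block $i+1$. Following these links around the ring, we find that
\begin{equation}\label{eq:ring}
G\text{ is connected}\iff\prod_{i=1}^K\beta_i=-1 .
\end{equation}

\paragraph{The record of a block.}
Fix the coins of a sketching scheme. In a given block, let $M_j$ consist of the sketches of $v_j^+$ and $v_j^-$, and let $Y$ consist of the sketches of the $2m^5$ shared leaves. Put $V_j=(T_j,c_j,M_j)$ and $V=(V_1,\dots,V_N)$. The \emph{record} of the block is
\[
Z=(j^*,\sigma,V,Y).
\]
The neighborhoods of centers and shared leaves depend neither on $j^*$ nor on other blocks. Hence the pairs $(\beta_i,Z_i)$ of different blocks are independent.

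Together, the records determine every sketch in $G$. Indeed, they contain the sketches of the centers and shared leaves. The labels and neighborhoods of all other vertices can be read off from the bijections $\sigma$, the indices $j^*$ and the sets $T_j$.

The \emph{cost} of a block is the expected average sketch length of its centers plus that of its shared leaves, with the coins still fixed. We need two lemmas, which are proved in the next two subsections.

\begin{lemma}\label{lem:block}
Fix the coins of a scheme whose sketches belong to a prefix-free set. If a block has cost less than $k^3/2$, then every guess of $\beta$ from $Z$ errs with probability at least $m^{-4}/9$.
\end{lemma}

\begin{lemma}\label{lem:average}
Suppose that a scheme for \con{} has expected average sketch length at most $L$ on every $n$-vertex graph. Then there is a scheme with the same error bound in which the sketches belong to a prefix-free set, and every vertex of every $n$-vertex graph has expected sketch length at most $4L+1$.
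\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be the largest expected average sketch length over all $n$-vertex graphs, and pass to the scheme of Lemma~\ref{lem:average}. Suppose for contradiction that $4L+1\le k^3/32$. Averaged over the coins, the cost of each block is at most $k^3/16$. So each block has cost at least $k^3/2$ with probability at most $1/8$. By Markov's inequality, with probability at least $3/4$ over the coins, at least half of the blocks have cost less than $k^3/2$.

Fix such coins. Let $F=-1$ if the referee answers ``connected'', and $F=1$ otherwise. Then $F$ is a function of $Z_1,\dots,Z_K$. The best guess of $\beta_i$ from $Z_i$ errs with probability $\frac12\bigl(1-\E\bigl|\E[\beta_i\mid Z_i]\bigr|\bigr)$. So independence and Lemma~\ref{lem:block} give
\[
\E\Bigl[F\prod_i\beta_i\Bigr]=\E\Bigl[F\prod_i\E[\beta_i\mid Z_i]\Bigr]\le\prod_i\E\bigl|\E[\beta_i\mid Z_i]\bigr|\le\Bigl(1-\frac{2}{9m^4}\Bigr)^{K/2}\le e^{-m/9}.
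\]
Thus, for these coins, $F\ne\prod_i\beta_i$ with probability at least $1/2-o(1)$. Over random coins this probability is at least $3/8-o(1)$. But by \eqref{eq:ring} and the correctness of the scheme, it is at most $1/4+o(1)$. This contradiction shows that $L=\Omega(k^3)=\Omega(\log^3n)$.
\end{proof}

\subsection{Sketch size lower bound for one block}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
We first show that $b_j$ is uncertain given $(\sigma,V_j)$, and then that the rest of the record helps little. We use the following bounds on the binary entropy function:
\begin{equation}\label{eq:entropy}
H_2(\varepsilon)\ge2\varepsilon\quad(\varepsilon\le1/2),\qquad\qquad H_2(\varepsilon)\le2\log\bigl(\sqrt\varepsilon+\sqrt{1-\varepsilon}\bigr)\le3\sqrt\varepsilon .
\end{equation}
The first follows from concavity, and the second from Jensen's inequality and $\ln(1+y)\le y$.

\paragraph{Protocol for $\urdec$.}
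Let $(S,T,c,b)$ be drawn from $\cD$. The public coins are a uniform $j\in[N]$ and a uniform injection $\varphi$ from $\cU\times\{\pm1\}$ to the leaf labels of the block. For each sign $s$, Alice sends the sketch that $v_j^s$ would send if its neighbors were $h_j^s$ and the vertices labeled $\varphi(u,s)$ for $u\in S$.

Bob defines an injection $\psi$ from $\cU\times\{\pm1\}$ to the leaves by
\[
\psi(u,s)=\begin{cases}w^s_{j,u}&\text{if }u\in T,\\[2pt] w^{s\,c(u)}_{0,u}&\text{if }u\notin T.\end{cases}
\]
He privately draws a labeling $\sigma$ of the leaves, uniformly subject to $\sigma\circ\psi=\varphi$.

Since $\varphi$ is uniform, $\sigma$ is uniform whatever $j$ and the instance are. Regard $(S,T,c,b)$ as the $j$-th instance of a block labeled by $\sigma$. Because $c=b$ on $S\setminus T$, the leaves adjacent to $v_j^s$ are exactly $\psi(u,s)$ for $u\in S$, and their labels are $\varphi(u,s)$. So Alice's message is $M_j$, and $(j,\sigma,(T,c,M_j),b)$ has the same distribution as $(j^*,\sigma,V_{j^*},b_{j^*})$. Bob outputs the likelier value of $b$ given $(j,\sigma,T,c,M_j)$.

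The expected message length is twice the expected average sketch length of the centers, which makes it less than $k^3$. By Lemma~\ref{lem:ur}, Bob errs with probability more than $m^{-2}$. The first bound in \eqref{eq:entropy}, applied to each posterior, gives
\begin{equation}\label{eq:uncertain}
\frac1N\sum_{j=1}^NH(b_j\mid\sigma,V_j)\ge2m^{-2}.
\end{equation}

\paragraph{The shared leaves.}
The sketches are prefix-free, so $H(Y)\le\E|Y|\le 2m^5\cdot k^3/2\le m^6=Nm^{-2}$. The index $j^*$ is independent of $(\sigma,V,Y,b_1,\dots,b_N)$. Moreover, given $\sigma$, the pairs $(b_j,V_j)$ are independent, since each is a function of its own instance. Therefore
\begin{align*}
N\cdot H(\beta\mid Z)=\sum_{j}H(b_j\mid\sigma,V,Y)
&\ge H(b_1,\dots,b_N\mid\sigma,V)-H(Y)\\
&=\sum_jH(b_j\mid\sigma,V_j)-H(Y)\ \ge\ Nm^{-2},
\end{align*}
where the last step uses \eqref{eq:uncertain}. If a guess of $\beta$ from $Z$ errs with probability $\varepsilon$, then Fano's inequality and \eqref{eq:entropy} give $m^{-2}\le H_2(\varepsilon)\le3\sqrt\varepsilon$. Hence $\varepsilon\ge m^{-4}/9$.
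\end{proof}

\subsection{Extending to average sketch size}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Use the shared randomness to choose a uniform permutation of $[n]$, and run the given scheme on the relabeled graph. Relabeling does not affect connectivity, so both the error bound and the bound $L$ continue to hold.

A vertex of degree $d$ now has a uniform label and a uniform set of $d$ other labels as its neighbors. Its expected sketch length is therefore a number $\ell(d)$ that depends only on $d$. For $0\le d<n$, consider the graph made of $\lfloor n/(d+1)\rfloor$ disjoint cliques of size $d+1$, padded with isolated vertices. At least half of its vertices have degree $d$, so $\ell(d)\le2L$.

Finally, write each sketch $z_1\cdots z_t$ as $1z_1\cdots1z_t0$. These strings form a prefix-free set, and the expected length is at most $4L+1$.
\end{proof}

\end{document}
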